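\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bB}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lo}{\mathrm{lo}}

\begin{document}

\title[Subpolynomial growth for Klein--Gordon equations]{Subpolynomial growth of Sobolev norms for nonlinear Klein--Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the transfer of energy to high frequencies in large solutions of nonlinear Klein--Gordon equations on $\R^2$ and $\R^3$. The nonlinearity is a polynomial of any sign, at most cubic in three dimensions, and the solutions need not scatter.

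We show that if the energy norm stays bounded, then the higher Sobolev norms grow at most like $\exp(C\sqrt{\log t})$, and the radius of analyticity decays at most like $\exp(-C\sqrt{\log t})$. This covers all regular solutions near a vacuum at infinity of the $\phi^4$ model, and all regular global solutions of the focusing cubic equation. The proof combines a light cone flux estimate that requires no positivity of the energy with a normal form correction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the long time behavior of real-valued solutions to the nonlinear Klein--Gordon equation
\begin{equation}\label{KG}
\left\{\begin{aligned}
&u_{tt}-\Delta u+u=F(u),\qquad x\in\R^d,\quad d\in\{2,3\},\\
&u[0]=(u_0,u_1),
\end{aligned}\right.
\end{equation}
where $u[t]=(u(t),u_t(t))$. The nonlinearity is a real polynomial with
\begin{equation}\label{F}
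F(0)=F'(0)=0,\qquad \deg F\le n,\qquad n\ge3,\qquad n=3\ \text{ if }d=3.
\end{equation}
The conserved energy is
\[
E=\int_{\R^d}\tfrac12u_t^2+\tfrac12|\nabla u|^2+W(u)\,dx,\qquad W(u)=\tfrac12u^2-\int_0^uF,
\]
and we make no assumption on the sign of $W$. We work in the spaces $\HH^s=H^s\times H^{s-1}$, so that $\HH^1$ is the energy space.

A solution which is bounded in $\HH^1$ may still move its energy to higher and higher frequencies. The growth of its $\HH^s$ norms, $s>1$, measures how fast this happens. Gr\"onwall's inequality gives an exponential bound. Polynomial bounds for Hamiltonian equations go back to Bourgain \cite{B96} and Staffilani \cite{St}. Planchon--Tzvetkov--Visciglia \cite{PTV} obtained such bounds from modified energies, and Pampu adapted their method to Klein--Gordon equations; see the account in \cite[Section 2]{Ch}. These arguments iterate an estimate on short time intervals, and this produces a power of $t$. For linear Schr\"odinger equations with smooth time dependent potentials on tori, Bourgain \cite{B99} proved the much better bound $t^\varepsilon$.

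For \eqref{KG}, the higher norms remain bounded if the solution scatters with finite Strichartz norms. Scattering is known for suitable defocusing powers \cite{Br,Na}, and in the focusing case below or near the ground state energy \cite{IMN,NS}. However, \eqref{KG} may have stationary solutions, traveling waves and multi-solitons, and no general description of its large solutions is available. To our knowledge, the best bounds for general large data have so far been polynomial.

Our main result replaces them by a subpolynomial bound. Below, $S(t)$ is the linear Klein--Gordon flow and $P_{\ge\lambda}$ is the Littlewood--Paley projection to frequencies above $\lambda$.

\begin{theorem}\label{t:growth}
Assume \eqref{F}. There are constants $C_*,\delta>0$, depending only on $n$, with the following property. Let $s>1$, and let $u$ solve \eqref{KG} on $[0,T_+)$, $T_+\le\infty$, with $u[0]\in\HH^s$ and
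\begin{equation}\label{M}
\sup_t\|u[t]\|_{\HH^1}\le M.
\end{equation}
Set $\lambda(t)=\exp\big(C_*\sqrt{\log(2+t)}\big)$. Then, for $0\le t<T_+$,
\begin{align}
\|u[t]\|_{\HH^s}&\lesssim\|u[0]\|_{\HH^s}+\lambda(t)^{s-1},\label{growth}\\
\|P_{\ge\lambda(t)}(u[t]-S(t)u[0])\|_{\HH^{s+\delta/2}}&\lesssim\|u[0]\|_{\HH^s}+1.\label{smoothing}
\end{align}
The implicit constants depend only on $d,F,M$ and $s$.
\end{theorem}

In particular, $\|u[t]\|_{\HH^s}=O(t^\varepsilon)$ for every $\varepsilon>0$. By \eqref{smoothing}, the frequencies above $\lambda(t)$ follow the linear flow up to a smoother error. No symmetry, spatial decay or spectral hypothesis is needed.

Our second result concerns analytic data. The radius of analyticity for nonlinear wave and Klein--Gordon equations was studied in \cite{GT,Pa}. Algebraic lower bounds were obtained in \cite{dSC} for defocusing wave equations and in \cite{ST} for a Dirac--Klein--Gordon system. We show that for \eqref{KG} the radius decays more slowly than any power of $t$.

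\begin{theorem}\label{t:analytic}
Assume \eqref{F}. Let $u$ solve \eqref{KG} on $[0,\infty)$ and satisfy \eqref{M}. If $e^{\ell_0|D|}u[0]\in\HH^1$ for some $\ell_0>0$, then there is $c>0$ such that
\[
\sup_{t\ge0}\|e^{c|D|/\lambda(t)}u[t]\|_{\HH^1}<\infty.
\]
\end{theorem}

For two basic models, the hypothesis \eqref{M} is automatic.

\begin{corollary}\label{c:models}
Let $d\in\{2,3\}$ and $s>1$. The bound $\|u[t]\|_{\HH^s}\lesssim\exp\big(C\sqrt{\log(2+t)}\big)$, with constants depending on $s$ and on the data, holds for all $t\ge0$ in the following cases:
\begin{enumerate}
\item[(a)] $\phi=1+u$ is any solution of $\phi_{tt}-\Delta\phi+\phi^3-\phi=0$ with $u[0]\in\HH^s$;
\item[(b)] $u$ is any forward global solution of $u_{tt}-\Delta u+u=u^3$ with $u[0]\in\HH^s$.
\end{enumerate}
For analytic data as in Theorem \ref{t:analytic}, the radius of analyticity is at least $c\exp\big(-C\sqrt{\log(2+t)}\big)$ in both cases.
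\end{corollary}

We do not know whether the higher norms are in fact bounded. The proof does not cover $d=1$, or quartic nonlinearities when $d=3$.

The main difficulty is that high frequency waves propagate in a potential which is generated by the solution itself, and which is large and does not decay. These waves travel at nearly the speed of light, so they should leave the potential behind unless the solution can follow them. When $W(u)\gtrsim u^2$, the energy flux through light cones rules this out. For general $W$ the flux has no sign. We use instead the null component $(u_t\pm u_r)^2$ of the energy-momentum tensor, which does not involve $W$, together with a Liouville theorem for waves traveling at the speed of light. The result is a flux bound with a loss of $\log t$. Integrating it against the kernel of the linear flow gives a weighted estimate that gains a power of the frequency. Cone fluxes were averaged against a kernel in a related way by Bringmann \cite{Bri}, for defocusing equations.

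The weighted estimate handles the cubic and higher terms, but not the quadratic one, which is present in the $\phi^4$ model. We remove that term by Shatah's normal form \cite{Sh}. As in the modified energy method of Hunter--Ifrim--Tataru--Wong \cite{HITW}, we implement it as a correction to a functional, which here is the symplectic pairing with a free wave. The symbol of the correction is a function of the hyperbolic distance between two frequencies. We factor it through the Drury--Arveson kernel \cite{Ar}, which avoids angular decompositions. In the end, frequency $\lambda$ is controlled by the frequencies above a fixed fraction of $\lambda$, with a gain of $\lambda^{-\delta}$. About $\sqrt{\log t}$ iterations of this bound overcome any power of $t$.

The article proceeds as follows. Section \ref{s:prelim} collects trace inequalities and linear estimates. The flux bound is proved in Section \ref{s:flux}, and the weighted estimate in Section \ref{s:weighted}. Section \ref{s:nf} constructs the normal form and derives the dyadic inequality. We iterate this inequality in Section \ref{s:growth} to prove Theorem \ref{t:growth}. Theorem \ref{t:analytic} and Corollary \ref{c:models} are proved in Section \ref{s:analytic}.

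\section{Preliminaries}\label{s:prelim}

We fix
\[
\delta=\frac1{4(n+2)}\le\frac1{20},\qquad \alpha=\tfrac12F''(0),\qquad \Lambda=\la D\ra=\sqrt{1-\Delta}.
\]
The letters $\lambda,\mu,\kappa$ denote dyadic frequencies $\ge1$. The symbol of $P_1$ is supported in $|\xi|\le2$. For $\lambda\ge2$, the symbol of $P_\lambda$ is supported in $\lambda/2\le|\xi|\le2\lambda$. A function is \emph{at frequency $\lambda$} if its Fourier transform is supported in the same region. We write $f_\lambda=P_\lambda f$.

We work on a time interval $I=[0,T_*]$, and $T\ge\max(T_*,3)$ is a parameter. Mixed norms $L^pL^q$ are taken over $I\times\R^d$. Implicit constants may depend on $d,F,M$, but never on $T$. We write $A\lessapprox B$ if $A\lesssim(\log T\kappa)^CB$, where $C$ is an absolute constant and $\kappa$ is the largest frequency involved.

By Sobolev embedding, $F:H^1\to L^2$ is locally Lipschitz. Hence \eqref{KG} is locally well-posed in $\HH^1$ by Picard iteration, for real or complex data. Higher regularity persists, since $\|F(f)\|_{H^{s-1}}\le C(\|f\|_{H^1})\|f\|_{H^s}$. We call a solution \emph{smooth} if it belongs to $C(I;\HH^s)$ for all $s$.

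We begin with two inequalities on hypersurfaces.

\begin{lemma}\label{l:trace}
Let $\Sigma\subset\R^d$ be a sphere or a hyperplane.
\begin{enumerate}
\item[(a)] We have $\|f\|_{L^k(\Sigma)}\lesssim\|f\|_{H^1(\R^d)}$ for $2\le k\le4$ if $d=3$, and for $2\le k<\infty$ if $d=2$.
\item[(b)] Suppose that $\Sigma$ is a hyperplane or has radius at least $1$, and that $\|f\|_{H^1(\R^d)}\le M$. Then, for some $\theta=\theta(n)>0$,
\[
\int_\Sigma|f|^3+|f|^{n+1}\lesssim\|f\|_{L^3(\Sigma)}^\theta\|f\|_{H^1(\Sigma)}^2.
\]
\end{enumerate}
The constants do not depend on $\Sigma$.
\end{lemma}

\begin{proof}
Integrating along the outward normals gives $\int_\Sigma|f|^k\le k\|f\|_{L^{2k-2}}^{k-1}\|\nabla f\|_{L^2}$, which implies (a). For (b), H\"older's inequality bounds the left side by
\[
\|f\|_{L^3(\Sigma)}^3+\|f\|_{L^{3(n-1)/2}(\Sigma)}^{n-1}\|f\|_{L^6(\Sigma)}^2.
\]
The embedding $H^1(\Sigma)\subset L^3\cap L^6(\Sigma)$ holds uniformly. If $n=3$, this and (a) finish the proof. If $n>3$, then $d=2$, and we also interpolate $L^{3(n-1)/2}$ between $L^3$ and $L^{3n}$, using (a).
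\end{proof}

Next we estimate the kernel of the linear flow. Let $\chi\in C_c^\infty((\frac14,4))$ be real and equal to $1$ on $[\frac12,2]$, and set
\[
K(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-t\la\xi\ra)}\chi(|\xi|/\lambda)^2\,d\xi.
\]

\begin{lemma}\label{l:kernel}
There is a constant $\lambda_*$ such that, for $\lambda\ge\lambda_*$ and $h=1+|t|/\lambda$,
\[
|K(t,x)|\lesssim\lambda^d(1+\lambda|t|)^{-\frac{d-1}2}h^{-\frac12}\Big(1+\frac{\lambda\,\big||x|-|t|\big|}{h}\Big)^{-2}.
\]
\end{lemma}

\begin{proof}
We may take $t\ge0$. Let $r=|x|$. The Fourier transform of the measure on the unit sphere has the form $\sum_\pm e^{\pm ir}a_\pm(r)$, with $|a_\pm^{(j)}(r)|\lesssim(1+r)^{-\frac{d-1}2-j}$; see \cite[Chapter VIII]{Stein}. Therefore
\[
K=\lambda^d\sum_\pm\int e^{i\psi_\pm(\varrho)}A_\pm(\varrho)\,d\varrho,\qquad
\psi_\pm=\lambda(\pm r-t)\varrho-\frac t\lambda g(\varrho),\qquad
g=\frac1{\varrho+\sqrt{\varrho^2+\lambda^{-2}}}.
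\]
The amplitudes are supported in $[\frac14,4]$, and all their derivatives are $O((1+\lambda r)^{-\frac{d-1}2})$. On this interval $g$ has bounded derivatives and $g''\sim1$.

Van der Corput's lemma gains a factor $h^{-1/2}$. If $D_\pm=\lambda|\pm r-t|\gg h$, integration by parts gains $D_\pm^{-N}$ for any $N$. Since $D_-\ge D_+$, this proves the estimate with $1+\lambda r$ in place of $1+\lambda t$. That suffices if $r\ge t/2$ or $\lambda t\lesssim1$. In the remaining case $D_\pm\sim\lambda t\gg h$, and the gain $(\lambda t)^{-N}$ suffices.
\end{proof}

To a complex-valued function $v$ with Cauchy data $(v,v_t)$ we associate the pair
\[
\bv=(v^+,v^-),\qquad v^\sigma=\tfrac12(v+i\sigma\Lambda^{-1}v_t),\qquad \sigma=\pm1.
\]
Then $v=v^++v^-$ and $\|\bv\|_{H^s}\sim\|v[t]\|_{\HH^s}$. Equation \eqref{KG} becomes
\begin{equation}\label{half}
\partial_tv^\sigma=-i\sigma\Lambda v^\sigma+\tfrac{i\sigma}2\Lambda^{-1}F(v),
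\end{equation}
and the linear flow is $U(t)=(e^{-it\Lambda},e^{it\Lambda})$. For a right continuous pair $\bw:I\to L^2$, set $g(t)=U(-t)\bw(t)$ and
\[
\|\bw\|_{V^2}=\|\bw\|_{L^\infty L^2}+\sup_{t_0<\dots<t_J}\Big(\sum_j\|g(t_{j+1})-g(t_j)\|_{L^2}^2\Big)^{1/2}.
\]

The next lemma is a form of the logarithmic transfer principle of Hadac--Herr--Koch \cite{HHK}. Here and below, multipliers may take values in a separable Hilbert space.

\begin{lemma}\label{l:transfer}
Let $\|\cdot\|_Z$ be either the $L^2L^\infty$ norm or the norm $\|V^{1/2}\cdot\|_{L^2L^2}$, where $V\ge0$ and $\|V\|_{L^\infty L^1}\lesssim1$. Suppose that $\|U(t)\varphi\|_Z\le A\|\varphi\|_{L^2}$ for all $\varphi$ at frequency $\lambda$, where $A\ge1$. Then, for $\bw$ at frequency $\lambda$,
\[
\|m(D)\bw\|_Z\lessapprox A\,\sup|m|\,\|\bw\|_{V^2}.
\]
\end{lemma}

\begin{proof}
Normalize $\sup|m|=\|\bw\|_{V^2}=1$. Expanding $m$ in an orthonormal basis and summing squares, we get $\|m(D)U(t)\varphi\|_Z\le A\|\varphi\|_{L^2}$.

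Stop each time $g$ has moved by more than $2^{-k}$ since the previous stopping time. This produces a step function $g_k$ with $O(4^k)$ steps and $\|g-g_k\|_{L^\infty L^2}\le2^{-k}$. The difference $g_{k+1}-g_k$ has $O(4^k)$ steps, each of norm $O(2^{-k})$. Since $Z$ is an $L^2$ norm in time, this difference contributes $O(A)$, and so does $g_0$. By Bernstein's inequality, the remainder $g-g_k$ contributes $O(T^{1/2}\lambda^{d/2}2^{-k})$. We stop at $k\sim\log T\lambda$.
\end{proof}

\section{Flux through light cones}\label{s:flux}

In this section $u$ is a smooth real solution satisfying \eqref{M}. By a \emph{cone} we mean a family of spheres
\[
\Sigma_t=\{|x-x_0|=r(t)\},\qquad r(t)=r_0+\sigma t,
\]
where $x_0\in\R^d$, $r_0\in\R$ and $\sigma=\pm1$. We take $\Sigma_t=\emptyset$ if $r(t)\le0$.

We first show that a concentration of $u$ cannot travel at the speed of light.

\begin{lemma}\label{l:null}
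For every $c>0$ there are $R_0\ge1$ and $c_0>0$, depending only on $c,d,F,M$, with the following property. If $u$ is defined on $[t_0,t_0+R_0]$ and $\|u(t_0)\|_{L^2(B(x_0,1))}\ge c$, then for every unit vector $\omega$,
\[
\int_{t_0}^{t_0+R_0}\int_{B(x_0,R_0)}|u_t+\omega\cdot\nabla u|^2\,dx\,dt\ge c_0.
\]
\end{lemma}

\begin{proof}
Suppose not. After translations and rotations, we obtain solutions $u_j$ on $[0,j]$ which satisfy \eqref{M} and
\[
\|u_j(0)\|_{L^2(B(0,1))}\ge c,\qquad \int_0^j\int_{B(0,j)}|(\partial_t+\partial_1)u_j|^2\le\frac1j.
\]
By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C_{loc}([0,\infty);L^n_{loc})$. The limit solves \eqref{KG} in the sense of distributions and is annihilated by $\partial_t+\partial_1$. Hence it equals $\varphi(x_1-t,x')$, where $\varphi\ne0$, $\|\varphi\|_{H^1}\le M$, and
\[
-\Delta_{x'}\varphi+\varphi=F(\varphi).
\]

We test this equation against $\psi(x_1)\varphi$, with $\psi\in C_c^\infty(\R)$ arbitrary. Setting $G(x_1)=\int|\varphi(x_1,x')|^3\,dx'$ and using Lemma \ref{l:trace}(b), we find for almost every $x_1$ that
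\[
\|\varphi(x_1,\cdot)\|_{H^1}^2=\int\varphi F(\varphi)\,dx'\lesssim G(x_1)^{\theta/3}\|\varphi(x_1,\cdot)\|_{H^1}^2.
\]
Thus the set $\{0<G<\varepsilon\}$ has measure zero for some $\varepsilon>0$. But $|\varphi|^3\in W^{1,1}(\R^d)$, so $G$ is continuous and tends to zero at infinity. The set $\{0<G<\varepsilon\}$ is then open, and hence empty. The intermediate value theorem gives $G\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:flux}
If $u$ is defined on $I$, then for every cone,
\begin{equation}\label{flux}
\int_I\int_{\Sigma_t}|u|^2+|u|^{n+1}\,dS\,dt\lesssim\log T.
\end{equation}
\end{proposition}

\begin{proof}
Take $x_0=0$. By Lemma \ref{l:trace}(b), we can fix $\varepsilon_0>0$ such that
\begin{equation}\label{good}
\int_{\Sigma_t}\tfrac12|\nabla_{\Sigma}u|^2+W(u)\,dS\gtrsim\int_{\Sigma_t}|u|^2+|u|^{n+1}\,dS
\end{equation}
whenever $r(t)\ge1$ and $\|u(t)\|_{L^3(\Sigma_t)}\le\varepsilon_0$.

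Suppose instead that $r(t)\ge1$ and $\|u(t)\|_{L^3(\Sigma_t)}>\varepsilon_0$. Let $\mathcal A=\{r(t)\le|x|\le r(t)+1\}$. Then
\[
\varepsilon_0^3\lesssim\int_{\mathcal A}u^2|\nabla u|+|u|^3\,dx\lesssim\|u\|_{L^4(\mathcal A)}^2.
\]
Cover $\mathcal A$ by unit balls $B$ with centers in $\mathcal A$ and bounded overlap. We have
\[
\|u\|_{L^4(\mathcal A)}^4\lesssim\sup_B\|u\|_{L^4(B)}^2\sum_B\|u\|_{H^1(B)}^2\lesssim\sup_B\|u\|_{L^2(B)}^{1/2}.
\]
So there is a constant $c=c(d,F,M)>0$ and a point $x_t\in\mathcal A$ with
\begin{equation}\label{bump}
\|u(t)\|_{L^2(B(x_t,1))}\ge c.
\end{equation}

Take $R_0,c_0$ from Lemma \ref{l:null} for this $c$. Let $R_1\ge8R_0$ be a large constant, to be fixed below, and let $J=\{t\in I:r(t)\ge R_1\}$. By Lemma \ref{l:trace}(a), the times outside the interval $J$ contribute $O(1)$ to \eqref{flux}. We define
\[
\mathcal B=\{t\in J:\|u(t)\|_{L^3(\Sigma_t)}>\varepsilon_0\}.
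\]

\emph{Step 1: the null derivative.} The densities
\[
e=\tfrac12(u_t^2+|\nabla u|^2)+W,\qquad p=u_t\nabla u,\qquad
\Theta_{jk}=\partial_ju\,\partial_ku+\delta_{jk}\big(\tfrac12u_t^2-\tfrac12|\nabla u|^2-W\big)
\]
are bounded in $L^\infty L^1$. They satisfy $\partial_te=\operatorname{div}p$ and $\partial_tp=\operatorname{div}\Theta$. Their radial components obey
\[
e+2\sigma p_r+\Theta_{rr}=(u_t+\sigma u_r)^2.
\]
Let $f$ be smooth, bounded and nondecreasing, with $f=0$ on $(-\infty,-4R_0]$ and $f'\ge1$ on $[-3R_0,3R_0]$. Evaluating $f$ and $f'$ at $|x|-r(t)$, we obtain for $t\in J$
\[
-\sigma\frac d{dt}\int f\,(e+\sigma p_r)\,dx=\int f'\,(u_t+\sigma u_r)^2\,dx+\int f\,\frac{\operatorname{tr}\Theta-\Theta_{rr}}{|x|}\,dx.
\]
The last integral is $O(1/r(t))$. Hence
\begin{equation}\label{nullflux}
\int_J\int_{||x|-r(t)|\le3R_0}(u_t+\sigma u_r)^2\,dx\,dt\lesssim\log T.
\end{equation}

\emph{Step 2: the measure of $\mathcal B$.} Let $t\in\mathcal B$ with $t+R_0\in J$. The cylinder $[t,t+R_0]\times B(x_t,R_0)$ lies in the region of integration in \eqref{nullflux}. On it, $\sigma x/|x|$ differs from $\omega=\sigma x_t/|x_t|$ by $O(R_0/R_1)$. By \eqref{bump} and Lemma \ref{l:null}, this cylinder contributes at least
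\[
\tfrac12c_0-O(R_0^3R_1^{-2}M^2)\ge\tfrac14c_0
\]
to \eqref{nullflux}, provided that $R_1$ is large enough. Applying this to a maximal $R_0$-separated set of such times, we conclude that $|\mathcal B|\lesssim\log T$.

\emph{Step 3: the energy flux.} We have
\[
\sigma\frac d{dt}\int_{|x|\le r(t)}e\,dx=\int_{\Sigma_t}\tfrac12(u_t+\sigma u_r)^2+\tfrac12|\nabla_\Sigma u|^2+W(u)\,dS,
\]
and the integral of the left side over $J$ is $O(1)$. For $t\in\mathcal B$, Lemma \ref{l:trace}(a) shows that the right side is bounded below by a constant, and that the inner integral in \eqref{flux} is $O(1)$. For $t\in J\setminus\mathcal B$ we use \eqref{good}. Therefore the part of \eqref{flux} over $J$ is $O(1+|\mathcal B|)$.
\end{proof}

\section{A weighted estimate for the linear equation}\label{s:weighted}

The analytic theory will require complex solutions, so we isolate the properties that we use. A smooth, possibly complex, solution $v$ of \eqref{KG} on $I$ is \emph{$M$-admissible} if it satisfies \eqref{M} and, for every cone,
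\[
\int_I\int_{\Sigma_t}|v|^2+|v|^{n+1}\,dS\,dt\le M\log T.
\]
By Proposition \ref{p:flux}, smooth real solutions satisfying \eqref{M} are admissible after enlarging $M$.

In this section and the next, $v$ is $M$-admissible. For $f=v$ or $f=P_{<\mu}v$, with $\mu$ arbitrary, we set
\[
V_f=|f|^2+|f|^n,\qquad \rho_f=|f|+|f|^{\frac{n-1}2}.
\]
Then $\rho_f^2\lesssim V_f$. By Sobolev embedding, $V_f$ is bounded in $L^\infty(L^1\cap L^2)$, and $\rho_f$ is bounded in $L^\infty(L^{2d}\cap L^6)$.

\begin{proposition}\label{p:weighted}
If $\varphi$ is at frequency $\lambda\ge\lambda_*$, then
\[
\|U(t)\varphi\|_{L^2L^\infty}\lessapprox\lambda\|\varphi\|_{L^2},\qquad
\|V_f^{1/2}U(t)\varphi\|_{L^2L^2}\lessapprox\lambda^{\frac12-2\delta}\|\varphi\|_{L^2}.
\]
\end{proposition}

\begin{proof}
The two components of $U$ are treated in the same way, so we consider $e^{-it\Lambda}$. We use the $TT^*$ method. Split $K=\sum_RK_R$ over $R=2^j/\lambda\le2T$, $j\ge0$. Here $K_R$ is the restriction of $K$ to $R/2<|t|\le R$ if $j\ge1$, and to $|t|\le1/\lambda$ if $j=0$. There are $O(\log T\lambda)$ pieces. Let $\mathcal K_R$ denote space-time convolution with $K_R$.

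By Lemma \ref{l:kernel}, $|K_R(t,x)|\le k_R(|x|-|t|)$ for a function $k_R$ with
\[
R\|k_R\|_{L^\infty}\lesssim\lambda^2,\qquad
\|k_R\|_{L^1(\R)}\lesssim\Big(\frac\lambda R\Big)^{\frac{d-1}2}\Big(1+\frac R\lambda\Big)^{\frac12}\lesssim1+\frac\lambda R.
\]
The first bound shows that $\mathcal K_R:L^2L^1\to L^2L^\infty$ has norm $O(\lambda^2)$. This proves the first estimate.

For a weight $V\ge0$, let $\Phi_R(V)$ be the supremum of $\int_J\int_{\Sigma_t}V\,dS\,dt$ over all cones and all intervals $J\subset I$ with $|J|\le R$. Schur's test gives
\begin{equation}\label{schur}
\begin{aligned}
\|V^{1/2}\mathcal K_RV^{1/2}\|_{L^2L^2\to L^2L^2}
&\le\sup_{t,x}\iint|K_R(t-t',x-x')|\,V(t',x')\,dx'\,dt'\\
&\lesssim\Big(1+\frac\lambda R\Big)\Phi_R(V).
\end{aligned}
\end{equation}
In the last step we foliated the domain by the cones $|x'-x|=|t'-t|+z$, $z\in\R$.

Let $A=\lambda^{4\delta}$, so that $A^{n+1}=\lambda/A=\lambda^{1-4\delta}$. Split $V_v=V_1+V_2$, where $V_1$ is the restriction of $V_v$ to $\{|v|\le A\}$. Then $V_2\le2A^{-1}|v|^{n+1}$. Lemma \ref{l:trace}(a) and admissibility give
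\[
\Phi_R(V_2)\lesssim A^{-1}\min(R,\log T).
\]
So for $V_2$ the bound \eqref{schur} is $\lessapprox\lambda/A$ for every $R$.

For $V_1$ and $R>A$, we use $\Phi_R(V_1)\lesssim\log T$, and \eqref{schur} is again $\lessapprox\lambda/A$. For $V_1$ and $R\le A$, we use $V_1\le2A^n$ and $\|\mathcal K_R\|_{L^2L^2\to L^2L^2}\lesssim R$. This gives the bound $A^{n+1}$. Summing over $R$ proves the second estimate for $f=v$.

Finally, Jensen's inequality bounds $V_{P_{<\mu}v}$ by the spatial convolution of $V_v$ with a kernel that is bounded in $L^1$. The estimate for $v$ is invariant under spatial translations of the weight, so the general case follows.
\end{proof}

The normal form correction will be measured in $L^2L^2$ rather than in $V^2$. For pairs at frequency $\lambda$, we therefore define
\[
\|\bw\|_{Y_\lambda}=\inf_{\bw=\bw'+\bw''}\big(\|\bw'\|_{V^2}+\|\bw''\|_{L^\infty L^2}+\lambda^{-\delta}\|\bw''\|_{L^2L^2}\big),
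\]
where both summands are at frequency $\lambda$.

\begin{lemma}\label{l:Y}
Let $\bw$ be at frequency $\kappa\ge\lambda_*$, and let $|m|\lesssim1$. Then
\begin{align}
\|m(D)\bw\|_{L^2L^\infty}&\lessapprox\kappa\,\sup|m|\,\|\bw\|_{V^2},\label{Ya}\\
\|V_f^{1/2}m(D)\bw\|_{L^2L^2}&\lessapprox\kappa^{\frac12-2\delta}\|\bw\|_{V^2},\label{Yb}\\
\|\rho_f\bw\|_{L^2L^2}&\lessapprox\kappa^{\frac12+\delta}\|\bw\|_{Y_\kappa}.\label{Yc}
\end{align}
If in addition $\|m(D)g\|_{L^\infty}\lessapprox\kappa^{1/2}\|g\|_{L^2}$ for all $g$ at frequency $\kappa$, then
\begin{equation}\label{Yd}
\|V_f^{1/2}m(D)\bw\|_{L^2L^2}\lessapprox\kappa^{\frac12}\|\bw\|_{Y_\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from Proposition \ref{p:weighted} and Lemma \ref{l:transfer}. They also handle the part $\bw'$ in \eqref{Yc} and \eqref{Yd}. For the part $\bw''$, we have at each time
\[
\|\rho_f\bw''\|_{L^2}\lesssim\|\bw''\|_{L^{\frac{2d}{d-1}}}\lesssim\kappa^{\frac12}\|\bw''\|_{L^2}
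\]
by Bernstein's inequality, and
\[
\|V_f^{1/2}m(D)\bw''\|_{L^2}\lesssim\|m(D)\bw''\|_{L^4}\lessapprox\kappa^{\frac14}\|\bw''\|_{L^2}
\]
by interpolation. Taking $L^2$ norms in time costs a further factor $\kappa^\delta$.
\end{proof}

\section{The normal form correction}\label{s:nf}

\subsection{The corrected pairing}

For pairs $\bv,\by$ with Cauchy data $(v,v_t)$ and $(y,y_t)$, the symplectic form is
\[
\Omega(\bv,\by)=\int v_ty-vy_t\,dx=2i\int\Lambda v^-\,y^+-\Lambda v^+\,y^-\,dx.
\]
It is invariant under $U(t)$. If $v$ solves \eqref{KG} and $y$ solves the linear equation, then $\frac d{dt}\Omega(\bv,\by)=\int F(v)y\,dx$. We now cancel the quadratic part of $F$ in this identity.

Let $\Gamma(\xi,\eta)=\la\xi\ra\la\eta\ra-\xi\cdot\eta$, and note that $\Gamma\ge1$. For signs $\sigma,\sigma'$, define
\begin{equation}\label{q}
q_{\sigma\sigma'}(\xi,\eta)=\frac1{\la\xi+\eta\ra^2-(\sigma\la\xi\ra+\sigma'\la\eta\ra)^2}
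=\frac{-1}{1+2\sigma\sigma'\Gamma(\sigma\xi,\sigma'\eta)}.
\end{equation}
Thus $|q_{\sigma\sigma'}|\le1$. Let $Q(\bv,\bw)$ be the sum over $\sigma,\sigma'$ of the bilinear multipliers with symbols $q_{\sigma\sigma'}$, applied to $(v^\sigma,w^{\sigma'})$. The operator $Q$ is symmetric. With $\mathcal J\bw=(-i\Lambda w^+,i\Lambda w^-)$, we set
\[
\dot Q(\bv,\bw)=Q(\mathcal J\bv,\bw)+Q(\bv,\mathcal J\bw).
\]
Let $\bB(\bv,\bw)$ be the pair associated with the Cauchy data $(Q,\dot Q)$. The normal form variable is
\[
\tilde\bv=\bv-\alpha\bB(\bv,\bv).
\]

\begin{lemma}\label{l:identity}
Let $G(v)=F(v)-\alpha v^2$. If $y$ is a smooth solution of the linear equation, then
\begin{equation}\label{identity}
\frac d{dt}\Omega(\tilde\bv,\by)=\int G(v)\,y+2\alpha F(v)\,Q(\bv,\by)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Consider the symmetric trilinear form
\[
\mathcal C(\bv_1,\bv_2,\bv_3)=\sum_{\sigma_1,\sigma_2,\sigma_3}\int_{\xi_1+\xi_2+\xi_3=0}
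\frac{\widehat{v_1^{\sigma_1}}(\xi_1)\,\widehat{v_2^{\sigma_2}}(\xi_2)\,\widehat{v_3^{\sigma_3}}(\xi_3)}
{i(\sigma_1\la\xi_1\ra+\sigma_2\la\xi_2\ra+\sigma_3\la\xi_3\ra)}.
\]
The measure is normalized so that the symbol $1$ gives $\int v_1v_2v_3\,dx$. By \eqref{q}, the symbol of $\mathcal C$ grows at most linearly, so all the integrals below converge absolutely.

For $\omega=\la\xi\ra$, and $\tau$ the signed sum of the other two brackets, we have
\[
\sum_\sigma\frac{\widehat{y^\sigma}}{i(\tau+\sigma\omega)}=\frac{i\tau\hat y+\hat y_t}{\omega^2-\tau^2},\qquad
\sum_\sigma\frac{i\sigma/(2\omega)}{i(\tau+\sigma\omega)}=\frac1{\omega^2-\tau^2}.
\]
The first identity shows that
\[
\mathcal C(\bv,\bv,\by)=\int Q(\bv,\bv)\,y_t-\dot Q(\bv,\bv)\,y\,dx=-\Omega(\bB(\bv,\bv),\by).
\]
The second identity, together with \eqref{half}, shows that
\[
\frac d{dt}\mathcal C(\bv,\bv,\by)=-\int v^2y\,dx+2\int F(v)\,Q(\bv,\by)\,dx.
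\]
Since $\Omega(\tilde\bv,\by)=\Omega(\bv,\by)+\alpha\,\mathcal C(\bv,\bv,\by)$, we obtain \eqref{identity}.
\end{proof}

\subsection{Bilinear estimates}

The following factorization reduces $Q$ to a pointwise product.

\begin{lemma}\label{l:factor}
Let $\mu\le\kappa$, and fix $\sigma,\sigma'$. There are multipliers $a,b$, with values in a real separable Hilbert space, such that
\[
q_{\sigma\sigma'}(\xi,\eta)=\la a(\xi),b(\eta)\ra,\qquad |a|\lesssim1,\qquad|b|\lesssim\mu/\kappa,
\]
for $\xi$ at frequency $\mu$ and $\eta$ at frequency $\kappa$. Moreover, for $f$ at frequency $\mu$ and $g$ at frequency $\kappa$,
\begin{equation}\label{bern}
\|a(D)f\|_{L^\infty}\lessapprox\mu^{1/2}\|f\|_{L^2},\qquad\|b(D)g\|_{L^\infty}\lessapprox\kappa^{1/2}\|g\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $p\in\R^d$ with $|p|<1$, let $\mathbf e(p)=\bigoplus_{j\ge0}p^{\otimes j}$. Then $\la\mathbf e(p),\mathbf e(p')\ra=(1-p\cdot p')^{-1}$. Put $p_\xi=\xi/\la\xi\ra$. For $|p_\xi|<r\le1$, we have
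\begin{equation}\label{DA}
\frac1{\Gamma(\xi,\eta)}=\Big\la\frac{\mathbf e(p_\xi/r)}{\la\xi\ra},\frac{\mathbf e(rp_\eta)}{\la\eta\ra}\Big\ra.
\end{equation}

When $r=1$, both vectors have norm one. Taking tensor powers and direct sums, we can therefore write, for $\epsilon=\sigma\sigma'$,
\[
\sum_{j\ge0}\Big(\frac{-\epsilon}{2\Gamma(\xi,\eta)}\Big)^j=\la a_0(\xi),b_0(\eta)\ra,\qquad|a_0|^2=|b_0|^2=2.
\]

Next take $r^2=1-(18\mu^2)^{-1}$, and call the two vectors in \eqref{DA} $a_1(\xi)$ and $b_1(\eta)$. Since $\la\xi\ra\le3\mu$, both $|p_\xi/r|^2$ and $|rp_\eta|^2$ are at most $1-(18\mu^2)^{-1}$. Writing $\angle$ for the angle between the two arguments, it follows that
\begin{equation}\label{gram}
|\la a_1(\xi),a_1(\xi')\ra|\lesssim\frac{\mu^{-2}}{\mu^{-2}+\angle^2},\qquad
|\la b_1(\eta),b_1(\eta')\ra|\lesssim\frac{\kappa^{-2}}{\mu^{-2}+\angle^2}.
\end{equation}
In particular, $|a_1|\lesssim1$ and $|b_1|\lesssim\mu/\kappa$. By \eqref{q}, we may take
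\[
a(\xi)=-\tfrac\epsilon2(a_0\otimes a_1)(\sigma\xi),\qquad b(\eta)=(b_0\otimes b_1)(\sigma'\eta).
\]
These multipliers also satisfy \eqref{gram}.

Finally, by Schur's test,
\[
|a(D)f(x)|^2\lesssim\iint|\la a(\xi),a(\xi')\ra|\,|\hat f(\xi)|\,|\hat f(\xi')|\,d\xi\,d\xi'
\lesssim\|f\|_{L^2}^2\sup_\xi\int|\la a(\xi),a(\xi')\ra|\,d\xi'.
\]
The integral of $(\mu^{-2}+\angle^2)^{-1}$ over the unit sphere is $O(\mu)$ if $d=2$, and $O(\log2\mu)$ if $d=3$. So the last supremum is $O(\mu\log2\mu)$. The same computation for $b$ gives $O(\kappa\log2\kappa)$. This proves \eqref{bern}.
\end{proof}

As a consequence, we have the pointwise bound
\begin{equation}\label{ptwise}
|Q(\bff,\bw)|\le\sum_{\sigma,\sigma'}|a(D)f^\sigma|\,|b(D)w^{\sigma'}|
\end{equation}
for $\bff$ at frequency $\mu$ and $\bw$ at frequency $\kappa\ge\mu$.

\begin{lemma}\label{l:Q}
In this setting, suppose that $\kappa\ge\lambda_*$ and $\|\bff\|_{L^\infty L^2}\lesssim\mu^{-1}$. Then
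\begin{align}
\|Q(\bff,\bw)(t)\|_{L^2}&\lessapprox\kappa^{-1/2}\|\bw(t)\|_{L^2},\label{Qa}\\
\|Q(\bff,\bw)\|_{L^2L^2}+\kappa^{-1/6}\|Q(\bff,\bw)\|_{L^2L^3}&\lessapprox\|\bw\|_{V^2}.\label{Qb}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{bern} and interpolation, the norms of $a(D)f^\sigma$ in $L^2$, $L^3$ and $L^\infty$ are $\lessapprox\mu^{-1}$, $\mu^{-5/6}$ and $\mu^{-1/2}$, respectively. For \eqref{Qa}, we combine the $L^\infty$ bound with $|b|\lesssim\mu/\kappa$. For \eqref{Qb}, we combine the other two bounds with
\[
\|b(D)w^{\sigma'}\|_{L^2L^\infty}\lessapprox\mu\|\bw\|_{V^2},
\]
which follows from \eqref{Ya}.
\end{proof}

\subsection{The dyadic inequality}

Fix a dyadic constant $C_0$ with $8n\le C_0<16n$, and write $c_\kappa=\|\bv_\kappa\|_{Y_\kappa}$.

\begin{proposition}\label{p:dyadic}
For $\lambda\ge C_0\lambda_*$,
\[
\|\bv_\lambda-U(t)\bv_\lambda(0)\|_{Y_\lambda}\lesssim\mathcal E_\lambda:=\lambda^{-\delta}\sum_{\kappa\ge\lambda/C_0}\frac\kappa\lambda\,(\log T\kappa)^C\,c_\kappa.
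\]
\end{proposition}

\begin{proof}
With $\bB_\lambda=P_\lambda\bB(\bv,\bv)$, we have
\[
\bv_\lambda-U(t)\bv_\lambda(0)=\big(\tilde\bv_\lambda-U(t)\tilde\bv_\lambda(0)\big)+\alpha\bB_\lambda(t)-\alpha U(t)\bB_\lambda(0).
\]

\emph{Step 1: the correction.} By symmetry, $\bB_\lambda$ is a sum of terms $P_\lambda\bB(\bv_\mu,\bv_\kappa)$ with $\mu\le\kappa$, and these vanish unless $\kappa\ge\lambda/8$. We have $\|\bv_\mu\|_{L^\infty L^2}\lesssim\mu^{-1}$. The multiplier $\kappa^{-1}\mathcal J$ preserves this bound, and it is bounded on $Y_\kappa$. Thus the term $P_\lambda\Lambda^{-1}\dot Q$ in $\bB_\lambda$ obeys the estimates of Lemma \ref{l:Q} with an extra factor $\kappa/\lambda$.

Decompose $\bv_\kappa=\bw'+\bw''$ as in the definition of $Y_\kappa$. We use \eqref{Qa} for the $L^\infty L^2$ norm. For the $L^2L^2$ norm, we apply \eqref{Qb} to $\bw'$ and \eqref{Qa} to $\bw''$. This gives
\[
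\|P_\lambda\bB(\bv_\mu,\bv_\kappa)\|_{L^\infty L^2}+\lambda^{-\delta}\|P_\lambda\bB(\bv_\mu,\bv_\kappa)\|_{L^2L^2}
\lessapprox\frac\kappa\lambda\Big(\kappa^{-\frac12}+\lambda^{-\delta}\big(1+\kappa^{\delta-\frac12}\big)\Big)c_\kappa.
\]
The sum over $\mu$ costs a logarithm. Hence both $\bB_\lambda(t)$ and $U(t)\bB_\lambda(0)$ are $O(\mathcal E_\lambda)$ in $Y_\lambda$.

\emph{Step 2: duality.} The formula for $\Omega$ shows that $\|P_\lambda\bw\|_{L^2}\lesssim\lambda^{-1}\sup|\Omega(\bw,\varphi)|$, where $\varphi$ ranges over unit vectors in $L^2$ at frequency $\lambda$. We apply this to the increments of $U(-t)\tilde\bv$ along a partition of $I$, and use \eqref{identity}. We obtain
\[
\|\tilde\bv_\lambda-U(t)\tilde\bv_\lambda(0)\|_{V^2}\lesssim\lambda^{-1}\sup_\by\Big|\iint G(v)\,y+2\alpha F(v)\,Q(\bv,\by)\,dx\,dt\Big|.
\]
Here $\by=\sum_j1_{[t_j,t_{j+1})}U(t)\varphi_j$, with $\varphi_j$ at frequency $\lambda$ and $\sum_j\|\varphi_j\|_{L^2}^2\le1$. In particular, $\|\by\|_{V^2}\lesssim1$. It remains to bound the integral by $\lambda\mathcal E_\lambda$.

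Let $v_\lo=P_{<\lambda/C_0}v$. The functions $F(v_\lo)$ and $G(v_\lo)$ have Fourier support in $|\xi|\le\lambda/8$. The functions $y$ and $Q(\bv_\lo,\by)$ have Fourier support in $|\xi|\ge\lambda/4$. So the integral equals $I_1+2\alpha I_2+2\alpha I_3$, where
\begin{gather*}
I_1=\iint\big(G(v)-G(v_\lo)\big)\,y,\qquad
I_2=\iint\big(F(v)-F(v_\lo)\big)\,Q(\bv_\lo,\by),\\
I_3=\sum_{\kappa\ge\lambda/C_0}\iint F(v)\,Q(\bv_\kappa,\by).
\end{gather*}

\emph{Step 3: the three integrals.} Put $\rho=\rho_v+\rho_{v_\lo}$. Since $G$ vanishes to third order,
\[
|G(v)-G(v_\lo)|\lesssim\rho^2\sum_{\kappa\ge\lambda/C_0}|\bv_\kappa|,\qquad
|F(v)-F(v_\lo)|\lesssim\rho(1+\rho)\sum_{\kappa\ge\lambda/C_0}|\bv_\kappa|.
\]
By \eqref{Yc} and \eqref{Yb}, frequency $\kappa$ contributes to $I_1$ at most
\[
\|\rho\bv_\kappa\|_{L^2L^2}\|\rho\by\|_{L^2L^2}\lessapprox\kappa^{\frac12+\delta}\lambda^{\frac12-2\delta}c_\kappa.
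\]
Since $\rho$ is bounded in $L^\infty L^6$, the estimates \eqref{Yc} and \eqref{Qb} bound its contribution to $I_2$ by
\[
\|\rho\bv_\kappa\|_{L^2L^2}\|(1+\rho)Q(\bv_\lo,\by)\|_{L^2L^2}\lessapprox\kappa^{\frac12+\delta}\lambda^{\frac16}c_\kappa.
\]
For $I_3$, we use $|F(v)|\lesssim V_v$ and \eqref{ptwise}, with the roles of $a$ and $b$ determined by the order of $\kappa$ and $\lambda$. By \eqref{bern}, the multiplier acting on $\bv_\kappa$ satisfies the hypothesis of \eqref{Yd} in either case. Applying \eqref{Yd} to $\bv_\kappa$ and \eqref{Yb} to $\by$, we get
\[
\Big|\iint F(v)\,Q(\bv_\kappa,\by)\Big|\lessapprox\kappa^{\frac12}\lambda^{\frac12-2\delta}c_\kappa.
\]
Since $\kappa\gtrsim\lambda$ and $\delta\le\frac1{20}$, each of these three bounds is $\lessapprox\lambda^{1-\delta}(\kappa/\lambda)c_\kappa$. Summing over $\kappa$ completes the proof.
\end{proof}

\section{Growth of Sobolev norms}\label{s:growth}

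We now iterate Proposition \ref{p:dyadic} by means of a frequency weight. Set
\[
C_*=1+16\,\delta^{-1}\log C_0,\qquad\lambda_0=e^{\sqrt{\log T}},\qquad\lambda_1=e^{C_*\sqrt{\log T}}.
\]
The numbers $\lambda_0,\lambda_1$ need not be dyadic. In this section, constants may also depend on $s$.

\begin{proposition}\label{p:iterate}
Let $s>1$. There is $T_0=T_0(d,F,M,s)$ such that, for $T\ge T_0$, every $M$-admissible solution $v$ satisfies
\[
\|P_{\ge\lambda_1}\bv\|_{L^\infty H^s}+\|P_{\ge\lambda_1}(\bv-U(t)\bv(0))\|_{L^\infty H^{s+\delta/2}}\lesssim\mathcal D,
\]
where
\[
\mathcal D=\Big(\sum_{\lambda\ge\lambda_0}\lambda^{2s}\|\bv_\lambda(0)\|_{L^2}^2\Big)^{1/2}+T^{-2}.
\]
\end{proposition}

\begin{proof}
Define
\[
m(\lambda)=\lambda^s\min(1,\lambda/\lambda_1)^N,\qquad N=\frac{\delta\sqrt{\log T}}{4\log C_0}.
\]
With these choices,
\begin{equation}\label{N}
C_0^N=\lambda_0^{\delta/4},\qquad(\lambda_0/\lambda_1)^N=T^{-4}.
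\end{equation}
By \eqref{half},
\[
c_\kappa\le\|\bv_\kappa\|_{V^2}\lesssim\|\bv_\kappa(0)\|_{L^2}+\|P_\kappa\Lambda^{-1}F(v)\|_{L^1L^2}.
\]
Thus $c_\kappa\lesssim T$. Since $v$ is smooth, this also shows that $X=\|m(\kappa)c_\kappa\|_{\ell^2(\kappa\ge\lambda_0)}$ is finite. For the $O(1)$ frequencies with $\lambda_0/C_0\le\kappa<\lambda_0$, \eqref{N} gives
\begin{equation}\label{bottom}
m(\kappa)c_\kappa\lesssim\lambda_0^sT^{-3}\le T^{-2}
\end{equation}
when $T$ is large.

Let $\lambda\ge\lambda_0$ and $\kappa\ge\lambda/C_0$. Then $m(\lambda)/m(\kappa)\le C_0^N(\lambda/\kappa)^s$ and $\log T\le(\log\lambda)^2$. Using \eqref{N} again, we obtain
\[
\lambda^{-\delta/2}\,\frac\kappa\lambda\,(\log T\kappa)^C\,\frac{m(\lambda)}{m(\kappa)}
\lesssim\lambda^{-\delta/4}(\log T\kappa)^C\Big(\frac\lambda\kappa\Big)^{s-1}
\lesssim\Big(\frac\lambda\kappa\Big)^{\frac{s-1}2}.
\]
Proposition \ref{p:dyadic}, Young's inequality on the dyadic scale and \eqref{bottom} now yield
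\begin{equation}\label{final}
\Big\|\lambda^{\delta/2}m(\lambda)\|\bv_\lambda-U(t)\bv_\lambda(0)\|_{Y_\lambda}\Big\|_{\ell^2(\lambda\ge\lambda_0)}\lesssim X+T^{-2}.
\end{equation}
Since $\|U(t)\bv_\lambda(0)\|_{Y_\lambda}\le\|\bv_\lambda(0)\|_{L^2}$, it follows that
\[
X\lesssim\mathcal D+\lambda_0^{-\delta/2}X.
\]
For large $T$ we can absorb the last term, so $X\lesssim\mathcal D$. The $Y_\lambda$ norm controls the $L^\infty L^2$ norm, and $m(\lambda)=\lambda^s$ for $\lambda\ge\lambda_1$. The proposition follows from this bound and \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Fix $t<T_+$, and let $I=[0,t]$. Truncate the data in frequency. By local well-posedness, the resulting smooth solutions converge to $u$ in $C(I;\HH^1)$, and eventually they satisfy \eqref{M} on $I$ with $2M$ in place of $M$. The desired bounds pass to the limit by Fatou's lemma. We may therefore assume that $u$ is smooth.

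By Proposition \ref{p:flux}, $u$ is $M'$-admissible, with $M'=M'(d,F,M)$. We apply Proposition \ref{p:iterate} with $T=\max(2+t,T_0)$. This bounds the frequencies above $\lambda_1$ in both \eqref{growth} and \eqref{smoothing} by $\|u[0]\|_{\HH^s}+1$. For the remaining frequencies, \eqref{M} gives
\[
\|P_{<\lambda_1}u[t]\|_{\HH^s}\lesssim\lambda_1^{s-1}.
\]
If $2+t\ge T_0$, then $\lambda_1=\lambda(t)$ and we are done. Otherwise $\lambda_1=O(1)$, and \eqref{M} controls the frequencies below $\lambda_1$ in both estimates.
\end{proof}

\section{The radius of analyticity}\label{s:analytic}

We prove Theorem \ref{t:analytic} by applying Proposition \ref{p:iterate} to complex translates of $u$. We then verify \eqref{M} for the two models in Corollary \ref{c:models}.

\begin{proof}[Proof of Theorem \ref{t:analytic}]
The solution $u$ is smooth, so Proposition \ref{p:flux} applies to it. Let $T$ be large, depending on the data, and let $\zeta\in\R^d$ with $|\zeta|\le\lambda_1^{-1}\le\ell_0/2$. Denote by $E_\zeta$ the multiplier with symbol $e^{\zeta\cdot\xi}$. Let $v$ be the smooth complex solution of \eqref{KG} with data $E_\zeta u[0]$.

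If $f$ and $E_\zeta f$ belong to $H^1$, then $E_\zeta F(f)=F(E_\zeta f)$. Indeed, the convolutions defining the Fourier transforms of both sides converge absolutely and have the same integrands. Hence $E_\zeta$ maps the Picard iterates for $u$ to those for $v$. It follows that $v=E_\zeta u$ for as long as $v$ exists.

Since $\lambda_0=e^{\sqrt{\log T}}$, the analyticity of the data gives, for large $T$,
\begin{equation}\label{data}
\Big(\sum_{\lambda\ge\lambda_0}\lambda^4\|\bv_\lambda(0)\|_{L^2}^2\Big)^{1/2}\le C(u[0],\ell_0)\,e^{-\ell_0\lambda_0/8}\le T^{-2}.
\end{equation}
We make the bootstrap assumption that $v$ exists on $I=[0,T_*]\subset[0,T]$, and that
\begin{equation}\label{boot}
\|P_{\ge\lambda_1}\bv\|_{L^\infty H^1}\le T^{-1}.
\end{equation}
By \eqref{data}, this holds when $T_*$ is small.

The low frequency part $P_{<\lambda_1}v=P_{<\lambda_1}E_\zeta u$ is the spatial convolution of $u$ with a kernel of $L^1$ norm $O(1)$. Translates of cones are cones, so by Jensen's inequality it inherits \eqref{M} and \eqref{flux}, up to a constant. By \eqref{boot} and Lemma \ref{l:trace}(a), the flux of the high frequency part through any cone is $O(T\cdot T^{-2})$. Thus $v$ is $M'$-admissible on $I$, with $M'=M'(d,F,M)$.

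Proposition \ref{p:iterate} with $s=2$, together with \eqref{data}, now gives
\[
\|P_{\ge\lambda_1}\bv\|_{L^\infty H^2}\lesssim T^{-2}.
\]
This improves \eqref{boot} when $T$ is large. By continuity and the local theory, $v$ exists on $[0,T]$, and $\|E_\zeta u[t]\|_{\HH^1}\le M'$ there.

Finally, $e^{|\xi|/(2\lambda_1)}\le\sum_{j,\pm}e^{\pm\xi_j/\lambda_1}$. Taking $\zeta=\pm\lambda_1^{-1}e_j$, we conclude that
\[
\sup_{0\le t\le T}\|e^{|D|/(2\lambda_1)}u[t]\|_{\HH^1}\lesssim1
\]
for all $T$ larger than some $T_1$. The theorem follows on choosing $T=\max(2+t,T_1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:models}]
In case (a), we have $u_{tt}-\Delta u+2u=-3u^2-u^3$. Rescaling $(t,x)$ by $\sqrt2$ puts this equation in the form \eqref{KG}. The conserved energy
\[
E=\int\tfrac12u_t^2+\tfrac12|\nabla u|^2+\tfrac14u^2(2+u)^2\,dx
\]
controls $\|u_t\|_{L^2}$, $\|\nabla u\|_{L^2}$ and $\int_{|u|\le1}u^2\,dx$. Let $\psi(u)=\int_0^u|r(2+r)|\,dr$. Then $\|\nabla\psi(u)\|_{L^1}\lesssim E$, and $|\psi(u)|\gtrsim|u|^3$ for $|u|\ge1$. Sobolev's inequality gives
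\[
\int_{|u|\ge1}u^2\,dx\lesssim\int|\psi(u)|^{\frac d{d-1}}\,dx\lesssim E^{\frac d{d-1}}.
\]
So $u$ is global and satisfies \eqref{M}.

In case (b), we use a theorem of Cazenave \cite{Ca}; see also the introduction of \cite{BRS}. It states that forward global finite energy solutions of $u_{tt}-\Delta u+u=|u|^{p-1}u$ are bounded in $\HH^1$ for $t\ge0$, provided that $1<p\le5$ if $d=2$, and $1<p\le3$ if $d=3$. Theorems \ref{t:growth} and \ref{t:analytic} therefore apply in both cases.
\end{proof}

\end{document}
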